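\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Circ}{\mathbb{S}}
\newcommand{\Comm}{\mathit{Comm}}

\begin{document}
\title{A short proof of the Annulus--Torus decomposition
for Poincar\'e duality pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Scott and Swarup showed that the canonical decomposition of a Poincar\'e
duality pair has the same form as the JSJ--decomposition of a
$3$--manifold. We give a short proof of their theorem, based on the
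observation that the boundary components fixed by a codimension two
subgroup are arranged in a circle.
\end{abstract}

\tableofcontents

\section*{Introduction}

Jaco and Shalen \cite{JS} and Johannson \cite{JO} cut an orientable Haken
$3$--manifold with incompressible boundary along a canonical family of
annuli and tori. Kropholler \cite{K} found an analogue of the torus part
of this theory for Poincar\'e duality groups and pairs with a chain
condition on centralisers, and Castel \cite{Castel} treated dimension
three. In \cite{SS2}, Scott and Swarup attached a canonical graph of
groups $\Gamma_{n,n+1}(G)$ to each group in a large class. In \cite{SS}
they proved that, for an orientable $PD(n+2)$ pair $(G,\partial G)$, its
edges are essential annuli and tori and its characteristic vertices are
analogues of $I$--bundles and Seifert fibre spaces. Our purpose is to give
a much shorter proof of that theorem.

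There are two difficulties. Some vertex groups of $\Gamma_{n,n+1}(G)$ are
known only to be commensurisers of virtually polycyclic subgroups, and
might not be finitely generated. Also, the theorem says that all essential
tori are enclosed, although only some of them are used to build the
decomposition. The proof in \cite{SS}, which is the only one we know and
on which \cite{RSS} relies, constructs torus decompositions of the pair
and of its double, shows that atoroidal pieces contain no annuli, compares
the pretrees of two families of almost invariant sets, and then treats
three kinds of commensuriser separately.

None of these steps is needed here. Let $H$ be virtually polycyclic of
length $n$. Each boundary component which is virtually fixed by $H$ joins
two coends of $H$ in $G$, so we have a graph. Poincar\'e duality says that
the cuts of this graph are exactly the even sets of edges, and this forces
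it to be a circle. The commensuriser of $H$ acts on the circle as a
convergence group, and so is Fuchsian modulo a subgroup commensurable with
$H$. Its cusps are the tori at the corresponding vertex, and the isolated
coends are the annuli. The three kinds of commensuriser correspond to
finite, two-ended and non-elementary Fuchsian groups. The enclosing of
tori then comes from a short parity argument.

We start, as \cite{SS} does, from the general theorem of \cite{SS2} which
provides $\Gamma_{n,n+1}(G)$. The other substantial results we quote are
duality for group pairs \cite{BE} and the Convergence Group Theorem, which
already underlies \cite{SS2}. We use the definitions of \cite{SS} but none
of its results. Several ideas are borrowed. The cohomological treatment of
coends is due to Kropholler and Roller \cite{KR}. That annuli generate the
almost invariant sets of length $n$, and that four boundary components
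yield two crossing annuli, is shown in section 2 of \cite{SS}; our circle
sharpens these facts. Kapovich and Kleiner \cite{KK} obtained a related
cyclic order on half-spaces in a coarse Poincar\'e duality space. Bowditch
\cite{Bo} and Dunwoody and Swenson \cite{DS} recognised Fuchsian vertex
groups from cyclic orders, in situations where almost invariant sets cross
strongly. At our commensuriser vertices all crossings are weak.

Two clauses in the definitions of \cite{SS} have to be amended when
twisted annuli occur, since otherwise the theorem is false for $n=2$. We
state the changes in Remark \ref{changes} and give the counterexamples in
section \ref{concluding}. Everything else is proved as it is stated in
\cite{SS}, and when $n=1$ no change is needed.

Section \ref{prelim} recalls what we need from \cite{SS2}. Section
\ref{duality} contains all our uses of duality, and section \ref{main}
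states the theorem. We build the circle in section \ref{circle}, and study
the action of the commensuriser in section \ref{action}. The theorem is
proved in section \ref{proofmain}.

\section{Preliminaries}\label{prelim}

Let $G$ be a finitely generated group, acting on the left on its Cayley
graph. We write $X^*$ for the complement of a subset $X$, and $X+Y$ for
symmetric difference. A subset is \emph{$H$--finite} if it lies in
finitely many cosets $Hg$. A set which is both $H$--finite and $K$--finite
is $(H\cap K)$--finite.

We call $X$ an \emph{$H$--set} if $X+Xg$ is $H$--finite for all $g\in G$.
If also $HX=X$, then $X$ is \emph{almost invariant over $H$}. Two
$H$--sets are \emph{equivalent} if they differ by an $H$--finite set, and
those equivalent to $\emptyset$ or $G$ are \emph{trivial}. The equivalence
classes form a Boolean algebra $\A_H$, which depends only on the
commensurability class of $H$. An $H$--set $X$ \emph{cuts} a subset $A$ if
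both $X\cap A$ and $X^*\cap A$ are $H$--infinite. Note that if $X\cap A$
is $H$--finite, then $X$ meets every bounded neighbourhood of $A$ in an
$H$--finite set.

\begin{lemma}\label{tidy}
Let $X$ be an $H$--set.
\begin{enumerate}
\item If $hX$ is equivalent to $X$ for all $h\in H$, then $X$ is
equivalent to an almost invariant set over $H$.
\item If $S$ is a finitely generated subgroup and $X$ cuts no coset $gS$,
then $X$ is equivalent to a union of such cosets.
\end{enumerate}
\end{lemma}

\begin{proof}
Join $g$ to $gs$ for each $s$ in a finite generating set, of $G$ for part
1) and of $S$ for part 2). Let $N$ be a non-empty, $H$--invariant,
$H$--finite set containing the ends of all edges from $X$ to $X^*$. Each
component of $G-N$ lies in $X$ or in $X^*$. The components adjacent to $N$
fall into finitely many $H$--orbits. So adding the $H$--finite ones among
them to $N$ gives an $H$--finite set $N'$.

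1) The set $X-N'$ is the union of the components which meet $X$ in an
$H$--infinite set, and so is $H$--invariant.

2) For each coset, $gS-N'$ is a single component or a union of
$H$--infinite components. Thus it lies in $X$ or in $X^*$, and it suffices
to alter $X$ inside $N'$.
\end{proof}

Let $X$ and $Y$ be nontrivial almost invariant sets over $H$ and $K$. The
\emph{corners} are the four intersections of $X$ or $X^*$ with $Y$ or
$Y^*$. A corner is $H$--finite if and only if it is $K$--finite
\cite{Scott}, and is then called \emph{small}. If no corner is small, $X$
and $Y$ \emph{cross}, and $Y$ crosses $X$ \emph{strongly} if $X$ cuts $K$.
If $X$ and $Y$ are equivalent, then $H$ and $K$ are commensurable.

Now let $T$ be a minimal $G$--tree with base vertex $x$. For an oriented
edge $e$, let $Z_e$ be the set of $g$ such that $gx$ lies beyond $e$. It
has unbounded image in $T$, it is a nontrivial almost invariant set over
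the stabiliser $G(e)$, and its class does not depend on $x$. Edges
\emph{at} a vertex $v$ are always oriented away from $v$. The vertex $v$
\emph{encloses} $X$ if, for each edge $e$ at $v$, one of $Z_e\cap X$ and
$Z_e\cap X^*$ is small. In that case $X$ crosses no $Z_e$, for any edge of
$T$.

For a finitely generated subgroup $S$, let $T_S$ be its minimal subtree,
or a fixed vertex if it has one. If $e$ lies in $T_S$, it lies on the axis
of an element of $S$, so $Z_e\cap Sg$ and $Z_e^*\cap Sg$ have unbounded
images in $T$. If not, orient $e$ towards $T_S$. Then $Sg\subset Z_e$ for
a suitable base vertex, so for any base vertex $Sg$ lies in a bounded
neighbourhood of $Z_e$. In particular
\begin{equation}\label{cuttree}
Z_e\text{ cuts }Sg\quad\text{if and only if}\quad e\subset T_S.
\end{equation}

A $VPCk$ group is a virtually polycyclic group of Hirsch length $k$. By
Lemma 13.1 of \cite{SS2}, any $VPCn$ subgroup of a $VPC(n+1)$ group $K$ is
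commensurised by a subgroup of finite index in $K$.

A vertex of a graph of groups is \emph{isolated} if it has exactly two
edges and both carry the whole vertex group. A group is
\emph{$VPCk$--by--Fuchsian} if it has a normal $VPCk$ subgroup, the
\emph{fibre}, whose quotient is the fundamental group of a compact
hyperbolic $2$--orbifold. Mirrors are allowed. Its \emph{peripheral}
subgroups are the pre-images of the boundary subgroups. A vertex is of
\emph{$VPCk$--by--Fuchsian type} if it has such a group and its edges
correspond bijectively to the peripheral subgroups, which they carry. We
use the same words for vertices of the associated tree.

A nontrivial almost invariant set is \emph{$n$--canonical} if it crosses
none over a $VPC$ group of length at most $n$. Let $\F$ consist of the
classes of all nontrivial almost invariant sets over $VPCn$ groups and all
$n$--canonical ones over $VPC(n+1)$ groups. Identifying sets with their
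complements, crossing generates an equivalence relation on $\F$, whose
classes are the \emph{cross-connected components} (CCC's). An element is
\emph{isolated} if it crosses no element of $\F$. The following is Theorem
13.12 of \cite{SS2}, together with the properties given by the
construction there. See the appendix of \cite{SSadapted} for corrections
to \cite{SS2}.

\begin{theorem}[Scott and Swarup]\label{general}
Let $n\geq1$, and let $G$ be a one-ended, almost finitely presented group
which is not $VPC$ and has no nontrivial almost invariant subset over a
$VPC$ group of length less than $n$. Then $\F$ has a reduced algebraic
regular neighbourhood $\Gamma_{n,n+1}$. This is a finite, minimal,
bipartite graph of groups, and its tree $T$ has the following properties.
\begin{enumerate}
\item Each isolated element of $\F$ is equivalent to some $Z_e$. The other
CCC's correspond bijectively and equivariantly to the non-isolated
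$V_0$--vertices, each of which encloses the elements of its CCC.
\item If $e$ and $e'$ are distinct edges at a non-isolated $V_0$--vertex,
its CCC contains a set $X$ with $Z_e\cap X^*$ and $Z_{e'}\cap X$ small.
\item Each $V_0$--vertex $v$ is of one of three kinds.
\begin{enumerate}
\item It is isolated, and $G(v)$ is $VPCn$ or $VPC(n+1)$.
\item It is of $VPCk$--by--Fuchsian type, with $k=n-1$ or $k=n$, and all
crossings in its CCC are strong.
\item It is of \emph{commensuriser type}. This means that it is not
isolated, that $G(v)=\Comm_G(H)$ for a $VPC$ group $H$ of length $n$ or
$n+1$, and that the elements of its CCC are over groups commensurable with
$H$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}
Part 2) says that $T$ is built from the betweenness relation on CCC's. To
spell this out, write $U\leq X$ if $U\cap X^*$ is small. In the unreduced
tree, choose $V_0$--vertices beyond $e$ and $e'$. Betweenness gives
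elements $U$ and $U'$ of their CCC's, and $X$ in the given CCC, with
$U\leq X$ and $U'\leq X^*$. As $U$ is enclosed beyond $e$, we have
$Z_e^*\leq U$ or $Z_e^*\leq U^*$. So $X\leq Z_e^*$ would make $U$
equivalent to $X$ or trivial. Hence $Z_e\leq X$, and similarly
$Z_{e'}\leq X^*$. Reduction does not affect these edge splittings.
\end{remark}

\begin{definition}\label{completion}
A $V_1$--vertex $w$ of $\Gamma_{n,n+1}$ is \emph{exceptional} in the
following cases:
\begin{enumerate}
\item $G(w)$ is $VPC(n+1)$, and $w$ has one edge, of index $2$;
\item $G(w)$ is $VPCn$, and $w$ has one edge, of index $2$ or $3$;
\item $G(w)$ is $VPCn$, and $w$ has three edges, all carrying $G(w)$.
\end{enumerate}
The \emph{completion} $\Gamma^c_{n,n+1}$ is obtained by relabelling each
such $w$ as a $V_0$--vertex. Each edge at $w$ is then collapsed if its
other end is isolated, and is otherwise subdivided by a new $V_1$--vertex.
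\end{definition}

\section{Essential annuli and tori in Poincar\'e duality pairs}
\label{duality}

From now on $n\geq1$, and $(G,\partial G)$ is an orientable $PD(n+2)$ pair
such that $G$ is not $VPC$. The family $\partial G=\{S_i\}$ may be empty.
We recall from \cite{BE} that $G$ is torsion free and of type $FP$, that
each $S_i$ is an orientable $PD(n+1)$ group, and that for any coefficients
the duality isomorphisms
\begin{gather*}
H^j(G,\partial G)\cong H_{n+2-j}(G),\qquad
H^j(G)\cong H_{n+2-j}(G,\partial G),\\
H^j(\partial G)\cong H_{n+1-j}(\partial G)
\end{gather*}
carry the cohomology sequence of the pair to its homology sequence, up to
sign. Every $VPCk$ subgroup of $G$ is torsion free, and so is a $PDk$
group.

Let $\Omega$ be the disjoint union of the sets $G/S_i$. Its elements
$\sigma=gS_i$ correspond to the boundary components of the universal
cover, and we also regard them as subsets of $G$. We write $H_\sigma$ for
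the stabiliser of $\sigma$ in a subgroup $H$, and $\Omega_H$ for the set
of $\sigma$ whose $H$--orbit is finite.

The \emph{boundary} $\partial X$ of an $H$--set is the set of
$\sigma\in\Omega$ which $X$ cuts. We call $X$ \emph{closed} if
$\partial X$ is empty. An almost invariant set is \emph{adapted} to
$\partial G$ if, for each $i$, it is equivalent to an almost invariant set
which is a union of cosets $gS_i$. Clearly adapted sets are closed.

We now recall the calculation of Kropholler and Roller \cite{KR}. Let $H$
be $VPCk$, and let $M_H$ be the right $G$--module of $H$--finite subsets
of $G$. The power set $\mathcal{P}G$ is coinduced from the trivial group,
so $H^1(G;\mathcal{P}G)=0$. Also $M_H$ is induced from the $H$--module
$\mathcal{P}H$. Thus Shapiro's Lemma and duality in $H$ give
\begin{equation}\label{KRcalc}
H^1(G;M_H)=\A_H/\{\emptyset,G\},\qquad
H_j(G;M_H)\cong H^{k-j}(H;\mathcal{P}H)=
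\begin{cases}\Z_2& j=k,\\ 0& j\neq k.\end{cases}
\end{equation}
The same holds with a subgroup in place of $G$.

\begin{lemma}\label{halves}
Let $S$ be a $PD(n+1)$ subgroup of $G$, and $H$ a $VPC$ subgroup. If an
$H$--set cuts $Sg$, then $H\cap S$ is $VPCn$. If $H\cap S$ is $VPCn$, then
$Sg$ is the disjoint union of two $H$--infinite halves, neither of which
is cut by any $H$--set.
\end{lemma}

\begin{proof}
By duality and (\ref{KRcalc}), applied in $S$, the group
$H^1(S;M_{H\cap S})$ is $\Z_2$ if $H\cap S$ is $VPCn$, and is zero
otherwise. So, up to equivalence and complementation, $S$ has one
nontrivial $(H\cap S)$--set or none. For any $H$--set $X$, the
intersection $Xg^{-1}\cap S$ is an $(H\cap S)$--set in $S$.
\end{proof}

A $VPC(n+1)$ subgroup is \emph{non-peripheral} if it is not conjugate into
$\partial G$.

\begin{proposition}\label{count}
Let $H$ be a $VPCk$ subgroup of $G$.
\begin{enumerate}
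\item If $k<n$, every $H$--set is trivial.
\item If $k=n$, then $\partial$ is an isomorphism from
$\A_H/\{\emptyset,G\}$ to the group of finite subsets of $\Omega_H$ with
an even number of elements.
\item If $k=n+1$ and $H$ is non-peripheral, then $\Omega_H$ is empty, and
there is exactly one nontrivial closed $H$--set $Y_H$, up to equivalence
and complementation. If $H$ is conjugate into $\partial G$, there is none.
\end{enumerate}
\end{proposition}

\begin{proof}
Take coefficients in $M_H$. As $H$ has infinite index, $H^0(G)=0$, so we
have an exact sequence
\[
0\to H^0(\partial G)\to H_{n+1}(G)\to H^1(G)
\xrightarrow{\ r\ }H^1(\partial G)\to H_n(G).
\]
The class of $X$ restricts to zero on $S_i$ exactly when $X$ is equivalent
to a union of cosets $gS_i$. So by Lemma \ref{tidy}, the kernel of $r$
consists of the classes of closed sets. If $k\leq n$, then (\ref{KRcalc})
shows that $r$ is injective.

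1) By Lemma \ref{halves}, every $H$--set is closed.

2) As an $S_i$--module, $M_H$ has one direct summand for each double coset
$HgS_i$, and this is induced from a conjugate of $H_\sigma$, where
$\sigma=gS_i$. The summand contributes to $H^1(S_i)\cong H_n(S_i)$ only if
$H_\sigma$ is $VPCn$. In that case $HgS_i$ is a finite union of elements
of $\Omega_H$. Hence $H^1(\partial G)$ is the direct sum, over
$\sigma\in\Omega_H$, of the groups $H^1(S_i;M_H(\sigma))\cong\Z_2$, where
$M_H(\sigma)$ consists of the $H$--finite subsets of $\sigma$. This
identifies $r$ with $\partial$. For $\sigma=gS_i$ in $\Omega_H$, the
$S_i$--module $M_H(\sigma)$ and the $G$--module $M_H$ are both induced
from the $g^{-1}H_\sigma g$--module $\mathcal{P}(H_\sigma g)$. By
Shapiro's Lemma each summand therefore maps isomorphically to
$H_n(G)=\Z_2$. So the image of $r$ consists of the even subsets.

3) Here $H_{n+1}(G)=\Z_2$. The group $H^0(\partial G)$ is spanned by the
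$H$--finite unions of elements of $\Omega$. An element $\sigma$ is
$H$--finite exactly when the $PD(n+1)$ group $G_\sigma$ contains
$H_\sigma$ with finite index, that is when $\sigma\in\Omega_H$. If
$\Omega_H$ is empty, the kernel of $r$ is $\Z_2$. Otherwise the sequence
shows that $r$ is injective and that $\Omega_H$ is a single point, which
$H$ must fix.
\end{proof}

Part 1) shows that Theorem \ref{general} applies to $G$. By parts 2) and
3), if $X$ is an $H$--set with $k=n$, or is $Y_H$, then a subgroup of
finite index in $H$ preserves its class. By Lemma \ref{tidy} we can
therefore treat $X$ as an almost invariant set. When $k=n$ and
$\partial X$ has two elements, we call $X$ a \emph{chord}.

Next we recall the annuli and tori of section 2 of \cite{SS}. Let $K$ be
$VPCn$ and preserve a pair $\{\sigma,\tau\}$ of distinct elements of
$\Omega$. Suppose that $K_\sigma$ is the group of orientation preserving
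elements of $K$. These data form an \emph{essential annulus}
$K_{\sigma,\tau}$, whose boundary \emph{carries} $K_\sigma$. It is
\emph{twisted} if $K_\sigma\neq K$. It is an $I$--bundle over a $K(K,1)$,
and has a fundamental class in
$H_{n+1}(G,\partial G;\Z_2[K\backslash G])$. An almost invariant set over
$K$ is \emph{dual} to the annulus if its class in
$H^1(G;\Z_2[K\backslash G])$ is Poincar\'e dual to this class.

An \emph{essential torus} is an orientable, non-peripheral $VPC(n+1)$
subgroup $K$. Let $DG$ be the double of $G$ along $\partial G$, or $G$
itself if $\partial G$ is empty. Up to equivalence and complementation,
the orientable $PD(n+2)$ group $DG$ has just one nontrivial almost
invariant set $X_K$ over $K$, and $X_K\cap G$ is called \emph{dual} to
$K$. The next lemma translates these definitions into our terms. It is the
only place where we use $DG$.

\begin{lemma}\label{dictionary}
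Let $X$ be a nontrivial almost invariant set over $K$.
\begin{enumerate}
\item If $K$ is $VPCn$ and $\partial X=\{\sigma,\tau\}$, then
$K_{\sigma,\tau}$ is an essential annulus, and $X$ is dual to it.
\item If $K$ is $VPC(n+1)$ and $X$ is closed, then $K$ is an essential
torus, and $X$ is dual to it. Further, any orientable group containing $K$
with finite index preserves the class of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The characteristic function of $K\backslash X$ defines a class
$x\in H^1(G;\Z[K\backslash G])$, which is non-zero modulo $2$. Its
restriction lies in
\[
H^1(\partial G;\Z[K\backslash G])\cong
\bigoplus_{\rho\in K\backslash\Omega}H_n(K_\rho;\Z).
\]
The component at $\rho$ is zero if $X$ does not cut $\rho$, and otherwise
is non-zero, even modulo $2$.

1) It follows that $H_n(K_\sigma;\Z)\neq0$, so $K_\sigma$ is orientable.
If $K_\sigma\neq K$, there is only one non-zero component. By exactness it
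dies in $H_n(K;\Z)$, so $K$ is non-orientable. Thus $K_{\sigma,\tau}$ is
an essential annulus. Modulo $2$, its dual class has the same restriction
to $\partial G$ as $x$. Restriction is injective because
$H_{n+1}(K;\Z_2)=0$.

2) The group $K$ is non-peripheral by Proposition \ref{count}, and $x$
restricts to zero. The $G$--module $\Z[K\backslash G]$ is a direct summand
of $\Z[K\backslash DG]$. By the Mayer--Vietoris sequence, some class in
$H^1(DG;\Z[K\backslash DG])\cong H_{n+1}(K;\Z)$ restricts to $x$ on $G$
and to zero on the other copy of $G$. So $K$ is orientable. Modulo $2$
this class is non-zero, so is that of $X_K$. Hence $X$ is equivalent to
$X_K\cap G$ or its complement. Finally, if $K'$ is orientable and contains
$K$ with finite index, we can take $X_K$ to be $X_{K'}$, which is
$K'$--invariant.
\end{proof}

\section{The main theorem}\label{main}

The following definitions are those of section 3 of \cite{SS}, subject to
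Remark \ref{changes}. Let $v$ be a vertex of a minimal graph of groups
$\Gamma$ for $G$. We say that an edge $e$ \emph{is an annulus} or \emph{is
a torus} if $Z_e$ is dual to an essential annulus or torus with group
$G(e)$. We start with the analogues of $I$--bundles and Seifert fibre
spaces with hyperbolic base.

\begin{definition}
A vertex $v$ of $VPC(n-1)$--by--Fuchsian type is of \emph{$I$--bundle
type} if $G(v)$ preserves a pair $\{\sigma,\tau\}$ of distinct elements of
$\Omega$, and each edge $e$ at $v$ is the annulus $G(e)_{\sigma,\tau}$. A
vertex of $VPCn$--by--Fuchsian type is of \emph{interior Seifert type} if
all its edges are tori.
\end{definition}

\begin{definition}
The vertex $v$ is of \emph{Seifert type} if $G(v)$ is
$VPCn$--by--Fuchsian, with fibre $L$, and $\Gamma$ can be refined as
follows. The vertex $v$ is replaced by a vertex $v'$ with $G(v')=G(v)$,
together with some new edges at $v'$, so that:
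\begin{enumerate}
\item Every edge at $v'$ is a torus and carries a peripheral subgroup.
Each peripheral subgroup is carried by exactly one edge, or else is
conjugate to a group in $\partial G$.
\item The other end $w$ of a new edge $f$ has $G(w)=G(f)$, and has at
least one more edge. All the edges at $w$ other than $f$ are annuli whose
boundaries carry $L$.
\end{enumerate}
\end{definition}

The remaining types correspond to the solid torus, to $T^2\times I$, and
to the twisted $I$--bundle over the Klein bottle.

\begin{definition}\label{solid}
The vertex $v$ is of \emph{solid torus type} if it is not isolated, $G(v)$
is $VPCn$, and its edges are annuli whose boundaries all carry the same
subgroup $L$ of finite index. It is of \emph{special solid torus type} if,
in addition, it has three edges and $L=G(v)$, or it has one edge, whose
group has index $2$ or $3$ in $G(v)$.

The vertex $v$ is of \emph{special Seifert type} if it has one edge, which
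is a torus whose group has index $2$ in $G(v)$.
\end{definition}

\begin{definition}\label{torustype}
Suppose that $G(v)$ is $VPC(n+1)$, and let $G(v)_0$ be its orientation
preserving subgroup. Then $v$ is of \emph{torus type} if $G(v)_0$ splits
over a $VPCn$ subgroup $L$ which is carried by the boundary of every
annulus at $v$, and one of the following holds.
\begin{enumerate}
\item $G(v)$ is conjugate to a group in $\partial G$, and all edges at $v$
are annuli.
\item $G(v)$ is orientable, one edge at $v$ is a torus carrying $G(v)$,
and the others are annuli.
\item $G(v)$ is orientable, all edges at $v$ are annuli, and $\Gamma$ can
be refined at $v$ by one new edge, which is a torus carrying $G(v)$.
\item $G(v)$ is non-orientable, all edges at $v$ are annuli, and $\Gamma$
can be refined at $v$ by one new edge, which is a torus carrying $G(v)_0$.
One end of this edge has valence $1$ and group $G(v)$.
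\end{enumerate}
\end{definition}

\begin{remark}\label{changes}
Definition 3.8 of \cite{SS} asks that $L$, rather than the edge group,
have index $2$ or $3$ in a special solid torus vertex with one edge. Case
4) of Definition 3.12 of \cite{SS} asks that $G(v)$, rather than $G(v)_0$,
split over $L$. In section \ref{concluding} we show that these stronger
conditions hold if there are no twisted annuli, and can fail otherwise.
Both types of vertex are also described more liberally in \cite{RSS}.
\end{remark}

We can now state Theorem 3.14 of \cite{SS}.

\begin{theorem}[Main Result]\label{mainresult}
Let $n\geq1$, and let $(G,\partial G)$ be an orientable $PD(n+2)$ pair
with $G$ not $VPC$.
\begin{enumerate}
\item Each $V_0$--vertex $v$ of $\Gamma_{n,n+1}$ is one of the following:
\begin{enumerate}
\item isolated, with $G(v)$ being $VPCn$ or $VPC(n+1)$, and with edges
which are annuli or tori;
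\item of $VPC(n-1)$--by--Fuchsian type and of $I$--bundle type;
\item of $VPCn$--by--Fuchsian type and of interior Seifert type;
\item of commensuriser type, and of Seifert, torus or solid torus type.
\end{enumerate}
\item Each $V_0$--vertex created in forming $\Gamma^c_{n,n+1}$ is of
special Seifert type or special solid torus type.
\item Every edge of $\Gamma_{n,n+1}$ and of $\Gamma^c_{n,n+1}$ is an
annulus or a torus.
\item Every nontrivial almost invariant set over a $VPC(n+1)$ group which
is adapted to $\partial G$ is enclosed by a $V_0$--vertex of
$\Gamma_{n,n+1}$, and by a $V_0$--vertex of $\Gamma^c_{n,n+1}$.
\item Every non-peripheral $VPC(n+1)$ subgroup of $G$ is conjugate into a
$V_0$--vertex group of $\Gamma^c_{n,n+1}$.
\end{enumerate}
\end{theorem}

\section{The circle of coends}\label{circle}

Let $H$ be a $VPCn$ subgroup with $|\Omega_H|\geq2$. Let $\E$ be the Stone
space of $\A_H$. Its points are the \emph{coends} of $H$, and we identify
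elements of $\A_H$ with clopen subsets of $\E$. An $H$--infinite set $A$
which is cut by no $H$--set \emph{converges} to a coend, namely the one
lying in those $X$ for which $X^*\cap A$ is $H$--finite. By Lemma
\ref{halves}, the halves of any $\sigma\in\Omega_H$ converge to coends
$\sigma^+$ and $\sigma^-$. Thus $\sigma\in\partial X$ if and only if $X$
contains exactly one of them.

For a finite subset $\Phi$ of $\Omega_H$ with $|\Phi|\geq2$, let $\A_\Phi$
be the subalgebra of those $X$ with $\partial X\subset\Phi$. Let $P_\Phi$
be the graph whose vertices are the atoms of $\A_\Phi$, with an edge for
each $\sigma\in\Phi$ joining the atoms which contain $\sigma^+$ and
$\sigma^-$.

\begin{proposition}\label{polygon}
Each graph $P_\Phi$ is a polygon. The space $\E$ embeds in a circle
$\Circ$ so that the components of $\Circ-\E$ are open arcs $I_\sigma$, one
for each $\sigma\in\Omega_H$, where $I_\sigma$ has ends $\sigma^+$ and
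$\sigma^-$.
\end{proposition}

\begin{proof}
Let $m=|\Phi|$. By Proposition \ref{count}, $\A_\Phi$ has $2\cdot2^{m-1}$
elements, and hence $m$ atoms. For a set $X$ of vertices, $\partial X$ is
the set of edges leaving $X$. So $P_\Phi$ is connected, as only trivial
sets have empty boundary. No edge separates it, as boundaries are even. A
connected graph with $m$ vertices, $m$ edges and no separating edge is a
polygon.

If $\Phi\subset\Phi'$, then $P_\Phi$ is obtained from $P_{\Phi'}$ by
collapsing the edges not in $\Phi$. Exhaust $\Omega_H$ by a sequence of
finite sets. The inverse limit of the polygons is a circle $\Circ$, as the
maps are monotone surjections of circles. The inverse limit of their
vertex sets is $\E$, and the rest of $\Circ$ consists of the open edges.
\end{proof}

\begin{remark}
Suppose that $n=1$ and that $H$ is generated by the fibre of a Seifert
piece which meets the boundary of a $3$--manifold. Then $\Circ$ bounds the
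universal cover of the base orbifold, and the arcs $I_\sigma$ are where
this cover meets the boundary of the manifold.
\end{remark}

\begin{corollary}\label{chords}
\begin{enumerate}
\item Every nontrivial $H$--set is a finite union of chords.
\item A nontrivial $H$--set $X$ crosses no $H$--set if and only if $X$ or
$X^*$ is a single coend. In that case $X$ is a chord.
\item Crossing $H$--sets exist if and only if $|\Omega_H|\geq4$. They then
form a cross-connected family which generates $\A_H$.
\end{enumerate}
\end{corollary}

\begin{proof}
A nontrivial set $X$ is a union of vertices of $P_{\partial X}$, and these
are chords. In particular a single coend is a chord, and it clearly
crosses no $H$--set.

Now suppose that $X$ and $X'$ each have at least two coends on either
side, and do not cross. After taking complements, we may assume that they
are disjoint. If $A$ and $A'$ are proper non-empty clopen subsets of $X$
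and $X'$, then $A\cup A'$ crosses both. Taking $X'=X^*$ completes part 2),
and the general case gives cross-connectedness. Finally, $\E$ has at least
four points exactly when $\Omega_H$ does. If $|\Phi|\geq4$, each vertex of
$P_\Phi$ is the intersection of two crossing sets, each made of two
vertices.
\end{proof}

The next lemma says that a torus can cross an annulus or a torus only
strongly. It is the source of the enclosing property.

\begin{lemma}\label{parity}
Let $Y$ be a closed $K$--set. Let $X$ be an $H$--set which is a chord, or
else is nontrivial and closed with $H$ being $VPC(n+1)$. If $X\cap K$ is
$H$--finite, then one of $X\cap Y$ and $X\cap Y^*$ is $H$--finite.
\end{lemma}

\begin{proof}
The hypothesis implies that every $K$--finite subset of $X$ is
$H$--finite. Since
\[
(X\cap Y)+(X\cap Y)g\ \subset\ (X+Xg)\cup\bigl(X\cap(Y+Yg)\bigr),
\]
we see that $X\cap Y$ is an $H$--set. So is $X\cap Y^*$. For each
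$\sigma\in\Omega$, one of $Y$ and $Y^*$ meets $\sigma$ in a $K$--finite
set, so one of these two corners meets $\sigma$ in an $H$--finite set.
Therefore $\partial X$ is the disjoint union of $\partial(X\cap Y)$ and
$\partial(X\cap Y^*)$.

Now use Proposition \ref{count}. If $X$ is a chord, these two boundaries
are even, so one is empty and that corner is trivial. If $X$ is closed,
both corners are closed, so each is trivial or equivalent to $X$. As they
are disjoint, one is trivial. A trivial subset of $X$ is $H$--finite.
\end{proof}

Part 1) of the next lemma is Proposition 6.2 of \cite{SS}, and our proof
follows the same idea.

\begin{lemma}\label{canonical}
Let $K$ be a $VPC(n+1)$ subgroup.
\begin{enumerate}
\item Every $n$--canonical almost invariant set over $K$ is closed.
\item If $K$ is non-peripheral and $Y_K$ is not $n$--canonical, there is a
$VPCn$ group $H$ such that some $H$--set cuts $K$, a subgroup of finite
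index in $K$ commensurises $H$, and $\Omega_H$ is infinite.
\end{enumerate}
\end{lemma}

\begin{proof}
1) Suppose that such a set $Y$ cuts $\sigma$. Then $H=K_\sigma$ is $VPCn$,
by Lemma \ref{halves}. A subgroup of finite index in $K$ commensurises
$H$. The orbit of $\sigma$ under this subgroup is an infinite subset of
$\Omega_H$, and $Y$ cuts all its elements. Let $\Phi$ consist of four of
them, and let $\rho$ and $\rho'$ be opposite edges of the square $P_\Phi$.
Let $X$ be the union of the two vertices of $\rho$. Then $X^*\cap\rho$ and
$X\cap\rho'$ are $H$--finite, and hence $K$--finite. As $Y$ cuts $\rho$
and $\rho'$, it crosses $X$, which is a contradiction.

2) Let $Y_K$ cross an $H$--set $X$, where $H$ is $VPCn$. Suppose that no
$H$--set cuts $K$. Then $K$ converges to a coend, which lies in a vertex
$A$ of $P_{\partial X}$. The chord $A^*$ contains $X$ or $X^*$, and meets
$K$ in an $H$--finite set. So Lemma \ref{parity} gives a small corner,
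which is a contradiction. Thus some $H$--set cuts $K$. By Lemma
\ref{halves}, $H\cap K$ is $VPCn$, so a subgroup of finite index in $K$
commensurises $H$. This subgroup acts on the non-empty set $\Omega_H$, and
its orbits are infinite because $\Omega_K$ is empty.
\end{proof}

\section{The action of the commensuriser}\label{action}

In this section $H$ is $VPCn$ and $|\Omega_H|\geq4$. The group
$C=\Comm_G(H)$ acts on $\A_H$, on $\E$ and on the system of polygons. Let
$L$ be the kernel of its action on $\E$, and let $Q=C/L$.

A group of homeomorphisms of a compact space is a \emph{convergence group}
if every sequence of distinct elements has a subsequence which tends to a
point $\xi$, uniformly on compact subsets of the complement of a point
$\eta$. The Convergence Group Theorem \cite{Tukia,Gabai,CJ} says that a
convergence group on the circle is topologically conjugate to a discrete
group of isometries of the hyperbolic plane. Orientation reversing
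elements are allowed. We need only the case, due to Tukia, in which the
limit set is not the whole circle.

We begin with the usual argument for groups acting on spaces of ends.

\begin{lemma}\label{convergence}
Let $g_i$ be a sequence in $C$ which eventually leaves every $H$--finite
set. After passing to a subsequence, $\{g_i\}$ and $\{g_i^{-1}\}$ converge
to coends $\xi$ and $\eta$, and $g_i\to\xi$ uniformly on compact subsets
of $\E-\{\eta\}$.
\end{lemma}

\begin{proof}
For a finite symmetric set $B$, the set $C\cap HBH$ is $H$--finite and
closed under inversion. So $g_i^{-1}$ also leaves every $H$--finite set.
Further, if $N$ is a bounded neighbourhood of $H$, then $g_iN$ misses $N$
for large $i$. As $\A_H$ is countable, a diagonal argument gives $\xi$ and
$\eta$.

Let $X$ and $Y$ be $H$--sets containing $\xi$ and $\eta$ respectively.
Choose $N$ to be connected and to contain the ends of all edges of the
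Cayley graph which leave $X$ or $Y$. For large $i$, the connected set
$g_iN$ misses $N$ and contains $g_i\in X$, so $g_iN\subset X$. Similarly
$N\subset g_iY$. It follows that no edge leaves $X^*\cap g_iY^*$. So this
set is empty, and $g_iY^*\subset X$.
\end{proof}

\begin{proposition}\label{fuchsian}
The group $L$ is commensurable with $H$. The action of $Q$ on $\E$ extends
to $\Circ$, and the extension is conjugate to the action of a discrete
group of isometries of the hyperbolic plane. The limit set $\Lambda$ lies
in $\E$ and contains no isolated point of $\E$. The subgroup of $Q$ which
fixes $I_\sigma$ and both its ends is trivial or infinite cyclic.
\end{proposition}

\begin{proof}
A subgroup $H'$ of finite index in $H$ fixes three chosen elements of
$\Omega_H$. Every $H$--set lies in $\A_\Phi$ for some finite
$H$--invariant $\Phi$ containing these three. A symmetry of a polygon
which preserves three edges is trivial, so $H'\subset L$. On the other
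hand, $L$ is $H$--finite, since a sequence as in Lemma \ref{convergence}
cannot fix three coends. Thus $L$ is commensurable with $H$, and $Q$ is a
convergence group on $\E$. The point $\xi$ of that lemma is never isolated
in $\E$, since the images of two distinct coends tend to it.

Next we extend the action. Let $Q_\sigma^+$ be the subgroup of $Q_\sigma$
which fixes $\sigma^+$ and $\sigma^-$. It preserves the linear order of
$\E$ in the interval $\Circ-I_\sigma$, so is torsion free. For a sequence
in $Q_\sigma^+$ we must have $\{\xi,\eta\}=\{\sigma^+,\sigma^-\}$. So
$Q_\sigma^+$ acts properly, and hence freely, on the rest of $\E$. An
orbit there has only finitely many points between any two, so $Q_\sigma^+$
is trivial or infinite cyclic. In the second case, a generator $h$ has one
end of $I_\sigma$ as attracting point and the other as repelling point,
and an element which swaps the ends inverts $h$. Thus $Q_\sigma$ is
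trivial, $\Z_2$, $\Z$ or $\Z_2*\Z_2$. Let it act on
$I_\sigma\cong\mathbb{R}$ by translations and reflections, permuting the
ends as before, with $h$ translating towards its attracting point. Doing
this equivariantly for all $\sigma$ gives an action of $Q$ on $\Circ$ by
homeomorphisms.

It remains to check the convergence property on $\Circ$. Suppose that
distinct elements $q_i$ tend to $\xi$ uniformly on compact subsets of
$\E-\{\eta\}$. Fix a metric on $\Circ$. Only finitely many arcs $I_\sigma$
are longer than a given $\varepsilon>0$, and each has distinct ends. So an
arc whose ends are close together is short. Let $A$ be a compact subset of
$\Circ-\{\eta\}$. Those arcs which meet $A$ and do not end at $\eta$ have
their ends in a compact subset of $\E-\{\eta\}$. Hence $q_i\to\xi$
uniformly on these arcs, and on $A\cap\E$.

At most two arcs end at $\eta$. Let $I_\sigma$ be one, with other end
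$\eta'$, so that $q_i\eta'\to\xi$. Passing to a subsequence, the arcs
$q_iI_\sigma$ are all distinct or all equal. If they are distinct, their
lengths tend to zero, so they tend to $\xi$. If they are equal, we may
assume that $q_i=q_1h_i$ with $h_i\in Q_\sigma^+$. Then $q_1\eta'=\xi$,
and $h_i\to\eta'$ on $\E-\{\eta\}$. By our choice of action,
$h_i\to\eta'$ uniformly on compact subsets of $I_\sigma\cup\{\eta'\}$.

So $Q$ is a convergence group on $\Circ$, with $\Lambda\subset\E$, and the
Convergence Group Theorem applies.
\end{proof}

\section{Proof of the Main Theorem}\label{proofmain}

Let $T$ be the tree of $\Gamma_{n,n+1}$. For $\sigma\in\Omega$, write
$T_\sigma$ for the subtree $T_S$ with $S=G_\sigma$. We deal with the edges
and the Fuchsian vertices first, and then with the commensurisers.

\begin{lemma}\label{edges}
If $G(e)$ is $VPCn$, then $e$ is an annulus, and one of $Z_e$ and $Z_e^*$
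is a single coend. If $G(e)$ is $VPC(n+1)$, then $Z_e$ is closed and $e$
is a torus.
\end{lemma}

\begin{proof}
Every element of $\F$ is enclosed by a vertex, so none crosses $Z_e$.
Apply Corollary \ref{chords} in the first case and Lemma \ref{canonical}
in the second, and then Lemma \ref{dictionary}.
\end{proof}

\begin{lemma}\label{Ibundle}
A $V_0$--vertex $v$ of $VPC(n-1)$--by--Fuchsian type is of $I$--bundle
type.
\end{lemma}

\begin{proof}
Each element of the CCC of $v$ is over a subgroup of $G(v)$, and so over a
$VPCn$ group. Let two elements $X$ and $X'$, over $H$ and $K$, cross. The
crossing is strong, so $X$ cuts $K$. By Corollary \ref{chords}, some chord
$A$ in $\A_H$ cuts $K$. If $\rho\in\Omega_K$, then $K$ lies in a bounded
neighbourhood of $\rho$, so $A$ cuts $\rho$. Thus
$\Omega_K\subset\partial A\subset\Omega_H$. By symmetry
$\Omega_H=\Omega_K$, and this set has two elements. It follows that all
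elements of the CCC have the same boundary $\{\sigma,\tau\}$, which $G(v)$
must preserve.

Let $e$ be an edge at $v$, and let $\rho\in\partial Z_e$. By
(\ref{cuttree}), $e$ lies in $T_\rho$. This tree has no terminal vertex,
so it contains another edge $e'$ at $v$. Take $X$ as in part 2) of Theorem
\ref{general}. The group of $X$ fixes $v$, while $\rho\cap Z_e$ and
$\rho\cap Z_{e'}$ have unbounded images in $T$. So $X$ cuts $\rho$. Hence
$\partial Z_e\subset\{\sigma,\tau\}$, and equality holds because $Z_e$ is
a chord. Now apply Lemma \ref{dictionary}.
\end{proof}

\begin{lemma}\label{whichH}
The vertices of commensuriser type correspond to the commensurability
classes of $VPCn$ subgroups $H$ with $|\Omega_H|\geq4$. The vertex for $H$
encloses every nontrivial $H$--set.
\end{lemma}

\begin{proof}
The CCC of such a vertex contains two crossing $H$--sets. If $H$ were
$VPC(n+1)$, both would be closed by Lemma \ref{canonical}, which
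contradicts Proposition \ref{count}. So $H$ is $VPCn$, and
$|\Omega_H|\geq4$ by Corollary \ref{chords}.

Conversely, if $|\Omega_H|\geq4$, the crossing $H$--sets lie in one CCC.
They do not cross strongly, as no $H$--set cuts $H$. So the corresponding
vertex is of commensuriser type. The $H$--sets which it encloses, together
with the trivial ones, form a subalgebra, and this is $\A_H$ by Corollary
\ref{chords}.
\end{proof}

\begin{lemma}\label{locate}
Let $K$ be a non-peripheral $VPC(n+1)$ subgroup. Then a subgroup of finite
index in $K$ fixes one of the following:
\begin{enumerate}
\item an edge $e$ such that $Z_e$ is equivalent to $Y_K$;
\item a $V_0$--vertex whose CCC contains $Y_K$;
\item the commensuriser vertex of a group $H$ such that some $H$--set cuts
$K$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $Y_K$ is $n$--canonical it lies in $\F$, and part 1) of Theorem
\ref{general} gives 1) or 2). Otherwise Lemmas \ref{canonical} and
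\ref{whichH} give 3).
\end{proof}

Now let $v$ be the commensuriser vertex of $H$. We take $v$ as base
vertex, and use the notation of section \ref{action}, so that $G(v)=C$. If
$e$ is an edge at $v$, then $Z_e$ is $H$--infinite, as its image in $T$ is
unbounded. By Lemma \ref{whichH} no $H$--set cuts $Z_e$. So $Z_e$
converges to a coend $\gamma(e)$. The map $\gamma$ is $C$--equivariant,
and is injective by part 2) of Theorem \ref{general}. Hence $G(e)$ is the
stabiliser of $\gamma(e)$ in $C$.

\begin{proposition}\label{star}
The group $C$ is finitely generated, and the following hold.
\begin{enumerate}
\item For each edge $e$ at $v$, either $\gamma(e)\notin\Lambda$ and $e$ is
an annulus whose boundary carries $L$, or $\gamma(e)$ is a parabolic fixed
point and $e$ is a torus. In the first case $Z_e$ is the single coend
$\gamma(e)$.
\item Every parabolic fixed point of $Q$ is some $\gamma(e)$.
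\item Every component $J$ of $\Circ-\Lambda$ either contains some
$\gamma(e)$, or is an arc $I_\sigma$ whose stabiliser in $C$ is
$G_\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
1) The group $G(e)/L$ fixes a point of $\Circ$, so is finite or two-ended.
If it is finite, $Z_e$ is an $H$--set which no $H$--set cuts. So $Z_e$ is
the isolated point $\gamma(e)$ of $\E$, which is not in $\Lambda$. By
Lemma \ref{edges}, $e$ is an annulus. If $\sigma\in\partial Z_e$, then
$\gamma(e)$ is an end of $I_\sigma$. So $G(e)_\sigma/L$ is a finite group
fixing $I_\sigma$ and both its ends, and hence is trivial.

If $G(e)/L$ is two-ended, then $e$ is a torus by Lemma \ref{edges}. As
$G(e)$ lies in a bounded neighbourhood of $Z_e$, it converges to
$\gamma(e)$. By Lemma \ref{convergence}, the positive and negative powers
of an element of infinite order in $G(e)/L$ then have the same attracting
point. So such an element is parabolic.

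In particular the edge groups at $v$ are finitely generated. As $G$ is
finitely generated, so is the vertex group $C$.

2) Let $q$ be parabolic, and let $K$ be the pre-image of
$\langle q\rangle$ in $C$. Then $K$ converges to the fixed point of $q$,
so no $H$--set cuts $K$. If $K$ fixed some $\sigma\in\Omega$, then
$\sigma$ would lie in $\Omega_H$, and $q^2$ would fix both ends of
$I_\sigma$. So $K$ is non-peripheral. By Lemma \ref{locate}, a subgroup of
finite index in $K$ fixes a vertex other than $v$. It also fixes $v$, so
it fixes an edge $e$ at $v$. Thus $\gamma(e)$ is the fixed point of $q$.

3) As $\E$ is totally disconnected, $J$ contains some $I_\sigma$. If
$G_\sigma\subset C$, then $G_\sigma/L$ is infinite. So both ends of
$I_\sigma$ lie in $\Lambda$, and $J=I_\sigma$. Now suppose that $G_\sigma$
does not fix $v$. If $v$ were not in $T_\sigma$, then $\sigma$ would lie
in a bounded neighbourhood of $Z_e$ for some edge $e$ at $v$, giving
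$\sigma^+=\gamma(e)=\sigma^-$. So $T_\sigma$ contains an edge $e$ at $v$,
and $Z_e$ cuts $\sigma$. By part 1), $e$ is an annulus, and $\gamma(e)$ is
an end of $I_\sigma$ which is not in $\Lambda$. So $\gamma(e)\in J$.
\end{proof}

\begin{lemma}\label{types}
The vertex $v$ is of solid torus type if $Q$ is finite, of torus type if
$Q$ is two-ended, and of Seifert type otherwise.
\end{lemma}

\begin{proof}
The finite case is immediate from Proposition \ref{star}, so let $Q$ be
infinite. It is a finitely generated Fuchsian group. So for each component
$J$ of $\Circ-\Lambda$, the stabiliser $C_J$ has $C_J/L$ isomorphic to
$\Z$ or $\Z_2*\Z_2$. Thus $C_J$ is $VPC(n+1)$ and splits over $L$. Call
$J$ \emph{marked} if it contains some $\gamma(e)$.

Suppose that at least two components are marked. Replace $v$ by a star
with centre $v'$, having one edge $f_J$ with other end $w_J$ for each
marked $J$. Attach $e$ to $w_J$ if $\gamma(e)\in J$, and to $v'$ if
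$\gamma(e)$ is parabolic. Doing this equivariantly refines $T$ to a
$G$--tree $T'$, which is minimal because each new edge separates two old
ones. We have $G(v')=C$ and $G(f_J)=G(w_J)=C_J$.

We claim that $f_J$ is a torus. By Lemma \ref{dictionary}, it suffices to
show that $Z_{f_J}$ is closed. If it cuts $\sigma$, then by
(\ref{cuttree}) $f_J$ lies on a line in $T'_\sigma$. This line leaves the
star by old edges $e$ and $e'$, with $\gamma(e)\in J$ and
$\gamma(e')\notin J$. Both $Z_e$ and $Z_{e'}$ cut $\sigma$. So $e$ and
$e'$ are annuli, and $\gamma(e)$ and $\gamma(e')$ are the ends of
$I_\sigma$. As neither is in $\Lambda$, they lie in the same component of
$\Circ-\Lambda$. This contradiction proves the claim.

\medskip\noindent\textbf{Case: $Q$ is non-elementary.}
Then $C$ is $VPCn$--by--Fuchsian with fibre $L$. Its peripheral subgroups
are the groups $C_J$ and the stabilisers of the parabolic fixed points. If
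no component is marked, put $T'=T$ and $v'=v$. Otherwise infinitely many
are marked, and we use the tree $T'$ above. Proposition \ref{star} and the
claim give exactly the conditions for Seifert type.

\medskip\noindent\textbf{Case: $\Lambda$ is one point.}
This point is parabolic, so is $\gamma(e)$ for a torus $e$ which carries
$C$. All other edges are annuli, and $C=C_J$ for the only component $J$.
This is case 2) of Definition \ref{torustype}.

\medskip\noindent\textbf{Case: $\Lambda$ is two points.}
All edges are annuli, and there are two components $J$ and $J'$. As
$|\Omega_H|\geq4$, one of them, say $J$, is marked. If $J'$ is not marked,
then $C=C_J=C_{J'}$ is some $G_\sigma$, and we have case 1) of Definition
\ref{torustype}. If both are marked, then $f_J$ and $f_{J'}$ are tori
carrying $C_J$, which is therefore orientable. If $C=C_J$, collapsing
$f_{J'}$ gives case 3). Otherwise $C$ interchanges $Z_{f_J}$ and
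$Z_{f_{J'}}$. So $C$ is non-orientable by Lemma \ref{dictionary}, its
orientation preserving subgroup is $C_J$, and we have case 4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainresult}]
1) We go through part 3) of Theorem \ref{general}. For isolated vertices
and those of $VPCn$--by--Fuchsian type, use Lemma \ref{edges}. For the
others, use Lemmas \ref{Ibundle}, \ref{whichH} and \ref{types}.

\medskip
2) By part 1), all edges of $\Gamma_{n,n+1}$ are annuli or tori. So an
exceptional vertex $w$ of the first kind in Definition \ref{completion} is
of special Seifert type, and one of the second kind is of special solid
torus type. For the third kind, the three edges give chords $Z_1$, $Z_2$
and $Z_3$ which partition $G$ up to a $G(w)$--finite set. Their boundaries
have sum zero, so are the three pairs in a set of three elements. As
$G(w)$ preserves each pair, it fixes all three elements. Thus the boundary
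of each annulus carries $G(w)$, and $w$ is of special solid torus type.

We should check that the collapses in Definition \ref{completion} never
merge two exceptional vertices. Suppose that $w$ and $w'$ are exceptional
vertices of $T$ adjacent to an isolated vertex $u$, and let $e$ be an edge
at $u$. If both have valence $2$, then $T$ is a line and $G$ is $VPC$. So
we may assume that $w$ has valence $3$, and $G(e)$ is $VPCn$. If $w'$ has
valence $2$, an element of $G(w')$ carries $w$ to the other side of $w'$.
So in any case there is a trivalent vertex on each side of $e$ whose edge
groups are commensurable with $G(e)$. Then neither $Z_e$ nor $Z_e^*$ is a
single coend, which contradicts Lemma \ref{edges}.

\medskip
3) This follows from part 1), as the completion has the same edge
splittings.

\medskip
4) Such a set is closed, so by Proposition \ref{count} it is $Y_K$ for a
non-peripheral $K$. Apply Lemma \ref{locate}. In the first case $Y_K$ is
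enclosed by the $V_0$--vertex of $e$, and in the second by the vertex of
its CCC. In the third case a subgroup of finite index in $K$ fixes a
$V_0$--vertex $v$. For each edge $e$ at $v$, it follows that $Z_e\cap K$
is $G(e)$--finite. As $Z_e$ is a chord or is closed, Lemma \ref{parity}
shows that $v$ encloses $Y_K$.

Completion preserves each non-isolated $V_0$--vertex and the splittings at
it. An isolated vertex encloses only its own edge splitting, which
survives. So the result also holds for $\Gamma^c_{n,n+1}$.

\medskip
5) Let $K$ be such a subgroup. By Lemma \ref{locate}, a subgroup of finite
index in $K$ fixes a $V_0$--vertex, and so $K$ fixes some vertex $w$. Each
$V_0$--vertex group of $\Gamma_{n,n+1}$ lies in one of $\Gamma^c_{n,n+1}$,
so we may assume that $K$ fixes no $V_0$--vertex. Then $w$ is a
$V_1$--vertex, and there is an edge $e$ at $w$ which is fixed by a
subgroup of finite index in $K$, but not by $K$. Choose $k\in K$ with
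$ke\neq e$. By part 3), $e$ and $ke$ are tori whose groups are
commensurable with $K$. So $Z_e$ and $Z_{ke}$ are disjoint nontrivial
closed $K$--sets. By Proposition \ref{count}, the complement of their
union is $K$--finite, and so has bounded image in $T$. Hence $w$ has no
third edge, and $G(e)$ has index $2$ in $G(w)$. Thus $w$ is exceptional,
and becomes a $V_0$--vertex of $\Gamma^c_{n,n+1}$.
\end{proof}

\section{Concluding remarks and examples}\label{concluding}

We return to the two changes in Remark \ref{changes}. Suppose first that
$(G,\partial G)$ has no twisted annulus, as is always so when $n=1$. Then
the boundary of each annulus carries its whole group, so the two
definitions of special solid torus type agree. In case 4) of Definition
\ref{torustype}, the group $Q$ preserves the geodesic joining the two
points of $\Lambda$. If $Q$ contained the reflection in this geodesic,
that reflection would interchange two arcs $I_\sigma$ and $I_\tau$, and
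preserve each side of the chord with boundary $\{\sigma,\tau\}$. By Lemmas
\ref{tidy} and \ref{dictionary}, this would give a twisted annulus. So $Q$
acts faithfully on the geodesic, and is $\Z$ or $\Z_2*\Z_2$. Thus $G(v)$
itself splits over $L$, and the theorem holds exactly as printed in
\cite{SS}.

The following examples show that both changes are needed when $n=2$. In
each, $F$ is a torus with one hole, and $N$ is an orientable
$3$--manifold obtained by attaching copies of $F\times I$, along
$\partial F\times I$, to annuli in the boundary of a manifold $W$. The
normal form for amalgamated products shows that $\partial N$ is
incompressible. We take an orientation preserving involution $\phi$ of
$N$, and let $(G,\partial G)$ be the $PD4$ pair of its mapping torus. Thus
$G=\pi_1(N)\rtimes\langle t\rangle$, with $t^2$ central. We put
$H=\langle a,t^2\rangle$, for an element $a$ of $\pi_1(W)$ which $t$
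inverts. From the tree of pieces in the universal cover of $N$, one sees
that $\Omega_H$ consists of the boundary components which meet
$\widetilde W$.

\begin{example}
Let $W$ be a solid torus with core $a$, and attach one copy of $F\times I$
along an annulus of degree $3$. Let $\phi$ act on $W=D^2\times S^1$ by
conjugating both coordinates, and on $F\times I$ by reflecting both
factors. Then $|\Omega_H|=3$, and $a$ and $t$ generate all permutations of
$\Omega_H$.

By Lemma \ref{whichH} and the first paragraph of the proof of Lemma
\ref{Ibundle}, the three coends of $H$ are isolated elements of $\F$. So
they are the sets $Z_e$ for the edges at a trivalent vertex $w$ of $T$,
and $G(w)=\Comm_G(H)$. By part 1) of Theorem \ref{mainresult} and Lemma
\ref{whichH}, $w$ must be a $V_1$--vertex. In $\Gamma_{2,3}$ it has one
edge, of index $3$, so it is exceptional. But this edge is a twisted
annulus, and its boundary carries a subgroup of index $6$ in $G(w)$.
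\end{example}

\begin{example}
Let $W=T^2\times[-1,1]$, with $\pi_1(W)=\langle a,b\rangle$, and let
$\phi(x,y,s)=(-x,y,-s)$, where $x$ is the coordinate along $a$. Attach one
copy of $F\times I$ to each boundary torus, along annuli which are
parallel to $a$ and are interchanged by $\phi$.

Then $\Omega_H$ consists of two infinite rows, which are shifted by $b$
and interchanged by $t$. So there is a commensuriser vertex $v$, with
$G(v)=\langle a,b,t\rangle$ and $L=H$. This group is non-orientable, and
$G(v)/L\cong\Z\times\Z_2$. A $VPC$ group splits only over normal subgroups
with quotient $\Z$ or $\Z_2*\Z_2$, so $G(v)$ does not split over $L$.
\end{example}

Finally, Proposition \ref{fuchsian} supplies a base orbifold for every
vertex of commensuriser type, including those of torus and solid torus
type. In section 8 of \cite{SS}, these orbifolds are constructed after the
main theorem, by a separate argument.

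\end{document}
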